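\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{assS}{Assumption S}
\newtheorem*{assT}{Assumption T}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\epsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cG}{\chi_{\rm G}}
\newcommand{\cK}{\chi_{\rm KPP}}
\newcommand{\cI}{\chi_{\rm eik}}

\begin{document}
\title{Sharp thresholds for the fluctuations of flame fronts\\ in weak unsteady random flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
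\noindent We identify the fluctuations of a planar front in a small random flow $\e u(x,y,\e^\alpha t)$ with diffusivity $\e^\beta$. Henderson and Souganidis did this for flows of product form with $\alpha\ge1$ and $\beta\ge2/3$, and left open whether the condition on $\alpha$ is sharp. We treat general mixing flows, every real $\alpha$ and every $\beta>0$. For $\beta\geq 2/3$, their limit persists exactly for $\alpha>2/3$. For small diffusivity we also treat the nonlinear Fisher-KPP equation. Its fluctuations agree with those of the G-equation and the eikonal equation for all $\alpha>0$. At $\alpha=0$ the limit problem acquires an additional space variable, and the three models separate.
\end{abstract}

\section{Introduction}

We study how a weak random flow displaces a flame front, and when the displacement depends on the model chosen for the flame. Points of $\R^n$, $n\ge2$, are written $(x,y)\in\R^{n-1}\times\R$, and the unperturbed front is $\{y=t\}$. Fix $r\in[1,2]$, $\alpha\in(-\infty,\infty]$ and $\beta\in(0,\infty]$, and put $\nu=\e^\beta$, with $\e^\infty=0$. We consider
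\begin{equation}\label{main}
f_t+\e u(x,y,\e^\alpha t)\cdot Df+\frac1r|Df|^r+\frac{r-1}r=\frac\nu2\Delta f\qquad\text{in }\R^n\times(0,\infty),
\end{equation}
whose front is the zero set of $f$. The G-equation is the case $r=1$, $\nu=0$, and the eikonal equation is the case $r=2$. In the latter case, if $\nu>0$, then $e^{-f/\nu}$ solves the linearization at $0$ of the Fisher-KPP equation
\begin{equation}\label{kpp}
\Theta_t+\e u(x,y,\e^\alpha t)\cdot D\Theta=\frac\nu2\Delta\Theta+\frac1{2\nu}\Theta(1-\Theta),\qquad \Theta(\cdot,0)=\mathbf 1_{\{y\le0\}}.
\end{equation}

For the G-equation with $\alpha=1$, Mayo and Kerstein \cite{MK1} derived formally that the displacement solves a Hamilton-Jacobi equation forced by white noise. Henderson and Souganidis \cite{HS} proved this when the last component of $u$ is a product $u_\parallel(x,t)w(y)$ in which only $w$ is random. For $\alpha\ge1$ and $\beta\ge2/3$, they found that the front is $t\approx y+\e^{2/3}\chi(x,\e^{2/3}y)$, where
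\begin{equation}\label{HS}
d\chi+\tfrac12|D_x\chi|^2\,d\tau=-u_\parallel(x,0)\,dW(\tau)
\end{equation}
and $W$ is a Brownian motion. A Laplacian is added when $\beta=2/3$. In particular, for $\beta>2/3$ the G-equation and the eikonal equation have the same fluctuations. The sharpness of the condition $\alpha\geq1$ is left open in \cite[Section 2.2]{HS}.

\subsubsection*{The G-equation and the eikonal equation}

Our first result removes the product structure and the restrictions on the exponents. We state it loosely here; see Theorem \ref{thm:planar} for the precise version.

\begin{theorem}\label{rough1}
Let $u$ be mixing and let $f$ solve \eqref{main} with $f(\cdot,0)=y$. There are explicit powers $a$ and $\delta$ of $\e$ such that, for times of order $1/\delta$ and in distribution, the front is
\[
t=y+a\,\chi(x,0,\delta t)+o(a).
\]
Here $\chi=\chi(x,\eta,\tau)$ vanishes at $\tau=0$ and solves
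\begin{equation}\label{spde}
d\chi+\Big(\frac\lambda2\big(|D_x\chi|^2+(r-1)\chi_\eta^2\big)-\frac\kappa2\Delta_{x,\eta}\chi\Big)d\tau=-dB(x,\eta,\tau),
\end{equation}
where $\lambda,\kappa\in\{0,1\}$ and $B$ is a Gaussian field with independent increments in $\tau$.
\end{theorem}

The new variable $\eta=y-t$ is the distance ahead of the front. If $\alpha>0$, then $B$ does not depend on $\eta$, and $r$ disappears from \eqref{spde}. If $\alpha\le0$, this may fail.

\subsubsection*{The Fisher-KPP equation and the comparison of the models}

The second result, made precise in Theorems \ref{thm:steep} and \ref{thm:compare}, concerns diffusivities so small that $\kappa=0$.

\begin{theorem}\label{rough2}
The fluctuations for the G-equation, for \eqref{kpp}, and for the eikonal equation with steep data are the minima of a single random action over three classes of paths. If $\alpha>0$, the minima coincide. If $\alpha\le0$, $u$ is stationary with finite range of dependence in space and time, and $B\not\equiv0$, then they are all different. In that case, in the limit, the Fisher-KPP front is almost surely strictly ahead of the front of the G-equation.
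\end{theorem}

\subsubsection*{An example}

Let $u=(0,w(y)\cos t)$, where $w$ is smooth, centered, stationary and mixing. Put $\varrho(y)=\E[w(0)w(y)]$, and assume that $\int\varrho=1$ and $\varrho_1:=\int\varrho(y)\cos y\,dy>0$. For the G-equation, $a=\delta=\e^{2/3}$ and $\chi(x,0,\tau)$ is a centered Gaussian variable with the following variance.
\[
\begin{array}{c|c|c|c|c}
\alpha>2/3&\alpha=2/3&0<\alpha<2/3&\alpha=0&\alpha<0\\ \hline
\tau&\int_0^\tau\cos^2s\,ds&\tau/2&\varrho_1\tau/2&0
\end{array}
\]
Thus \eqref{HS} holds if and only if $\alpha>2/3$. For $\alpha=0$ we have $B=(\varrho_1/2)^{1/2}(W_1(\tau)\cos\eta+W_2(\tau)\sin\eta)$, with independent Brownian motions $W_1,W_2$. For $\beta>2/3$, the Fisher-KPP front then leads by an amount of the same order as the fluctuations. So both thresholds are sharp already for the flows of \cite{HS}.

\subsubsection*{Connections with previous works}

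Majda and Souganidis \cite{MS} showed that Fisher-KPP fronts need not follow the G-equation. The agreement found in \cite{HS} suggested that this discrepancy requires strong advection. Theorem \ref{rough2} shows that it occurs at leading order in arbitrarily weak flows, provided they vary on the time scale on which the front crosses a correlation length, or faster. Path constraints in the Fisher-KPP problem go back to Freidlin \cite{Fr} and Evans and Souganidis \cite{ES}. The crossover $\nu\sim\e^{2/3}$ appears formally in \cite{MK2}. Seeger \cite{Se} obtained stochastic Hamilton-Jacobi limits from mixing time dependence in a different regime, where the limit is homogeneous in space.

\subsubsection*{Organization of the paper}

Section \ref{s2} contains the assumptions and the precise statements. Planar data are treated in Section \ref{s3}, and steep data and \eqref{kpp} in Section \ref{s4}. The models are compared in Section \ref{s5}. The probabilistic estimates are proved in Section \ref{s6}.

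\section{Assumptions and results}\label{s2}

\subsection{The assumptions}

Let $u=(u_\perp,u_n)$ be a random vector field on $\R^n\times\R$. All bounds imposed on it are deterministic. Let $s$ stand for one of the variables $y$ and $t$, and let $\cF_I$ be generated by the values of a given field at the points with $s\in I$. The field is \emph{mixing in $s$} if there is a nonincreasing integrable $\varphi$ such that
\[
|\PP(A\mid A')-\PP(A)|\le\varphi(h)\qquad\text{for all }s,\ h>0,\ A'\in\cF_{(-\infty,s]},\ A\in\cF_{[s+h,\infty)}.
\]
This is weaker than the mixing condition of \cite{HS}. We work under one of two hypotheses.

\begin{assS}[mixing in space]
The field $u$ is bounded and Lipschitz. Its component $u_n$ is $C^1$, centered, stationary in $y$ and mixing in $y$. For some $\mu\in(0,1]$, it is bounded in $C^{2,\mu}$ as a function of $(x,t)$, uniformly in $y$. If $\alpha<0$, it is bounded in $C^{2,\mu}(\R^{n+1})$.
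\end{assS}

\begin{assT}[mixing in time]
We have $\alpha<0$, and $u$ is centered, stationary in $(y,t)$ and mixing in $t$. Its spatial derivatives of order at most four are bounded and continuous.
\end{assT}

Put $\ell=1$ and $\beta_c=2/3$ under S, and $\ell=\e^{-\alpha}$ and $\beta_c=(2-\alpha)/3$ under T. Thus $\e^{3\beta_c}=\e^2\ell$. The scales are
\begin{equation}\label{scales}
\delta=\max\{\e^{\beta_c},\nu\},\qquad a=\e(\ell/\delta)^{1/2}\le\delta .
\end{equation}
Let $(\lambda,\kappa)$ be the limit of $(a/\delta,\nu/\delta)$. It equals $(1,0)$ if $\beta>\beta_c$, $(1,1)$ if $\beta=\beta_c$, and $(0,1)$ if $\beta<\beta_c$.

We write $z=(x,\eta)$ and $\jp z=(1+|z|^2)^{1/2}$. Initial data may be random. We call Lipschitz data $f_0^\e$ \emph{nearly planar} if
\[
|f_0^\e(x,y)-y|\le\vartheta_\e\,a\,\jp{(x,y)}\qquad\text{for some deterministic }0<\vartheta_\e\to0 .
\]
The data of the perturbed traveling waves of \cite{HS} are nearly planar, by \cite[Lemma 6.1]{HS}. We call Lipschitz data $v_0^\e$ \emph{steep with constant $c_0\ge0$} if $v^\e_0\le0$ on $\{y\le0\}$ and $v_0^\e\ge f_0^\e+c_0\min\{|y|,1\}$ for some nearly planar $f^\e_0$. Solutions of \eqref{main} are the usual viscosity solutions, which differ from their data by a bounded amount on bounded time intervals.

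\subsection{The limit problem}

Fix an arbitrary $T>1$. Let $\cX$ be the separable Banach space of functions $B$ on $\R^n\times[0,T]$ such that $B(\cdot,0)=0$, the functions $B,DB,D^2B$ are continuous, and $\jp z^{-1/2}(|B|+|DB|+|D^2B|)\to0$ uniformly as $|z|\to\infty$. The norm $\|B\|$ is the supremum of the last expression. Put $Q(p)=\frac\lambda2(|p_\perp|^2+(r-1)p_n^2)$.

As in \cite{DS,HS}, the solution of \eqref{spde} is defined by subtracting the noise. It is $\chi[B]=w-B$, where $w$ is the viscosity solution, with at most linear growth, of
\begin{equation}\label{weq}
w_\tau+Q(Dw-DB)-\tfrac\kappa2\Delta(w-B)=g,\qquad w(\cdot,0)=w_0,
\end{equation}
with $g=w_0=0$; see Lemma \ref{lem:limit}. By uniqueness, $\chi[B]$ does not depend on $\eta$ if $B$ does not.

The noise felt by the front is
\begin{equation}\label{Beps}
B^\e(z,\tau)=\frac\e a\int_0^{\tau/\delta}u_n(x,\eta+s,\e^\alpha s)\,ds .
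\end{equation}
To describe its limit, let $R(y;t,t')=\E[u_n(x,0,t)u_n(x',y,t')]$, where $x,x'$ are suppressed, and
\[
\bar R(y,h)=\lim_{L\to\infty}\frac1L\int_0^LR(y;t,t+h)\,dt,\qquad
R_\infty(y)=\lim_{L\to\infty}\frac1{L^2}\int_t^{t+L}\!\!\int_{t'}^{t'+L}R(y;s,s')\,ds'ds .
\]
The second limit is required to be uniform in $t,t'$. Both limits exist if $u_n$ is stationary in $(y,t)$, or if $u_n=u_\parallel(x,t)w(y)$ with $u_\parallel$ almost periodic in $t$. The limit noise is the centered Gaussian field with $\E[B(z,\tau)B(z',\tau')]=\int_0^{\tau\wedge\tau'}\Sigma(z,z',s)\,ds$, where, with $\alpha_c=\min\{\beta,2/3\}$,
\begin{equation}\label{table}
\Sigma(z,z',s)=\begin{cases}
\int_\R R(y;0,0)\,dy&\text{under S, if }\alpha>\alpha_c,\\
\int_\R R(y;s,s)\,dy&\text{under S, if }\alpha=\alpha_c,\\
\int_\R\bar R(y,0)\,dy&\text{under S, if }0<\alpha<\alpha_c,\\
\int_\R\bar R(\eta'-\eta+h,h)\,dh&\text{under S, if }\alpha=0,\\
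\int_\R R_\infty(y)\,dy&\text{under S, if }\alpha<0,\\
\int_\R\bar R(\eta'-\eta,h)\,dh&\text{under T.}
\end{cases}
\end{equation}
We call the fourth and sixth cases \emph{resonant}. In the others, $B$ does not depend on $\eta$. The fifth case is the noise of the time-averaged flow, which vanishes if $u$ also satisfies T. The sixth case then gives the fluctuations on their true, smaller scale.

\subsection{The G-equation and the eikonal equation}

\begin{theorem}\label{thm:planar}
Assume S or T, and let $r\in[1,2]$ and $\beta\in(0,\infty]$. Let $f^\e$ solve \eqref{main} with nearly planar data, and define $\chi^\e$ by
\begin{equation}\label{ansatz}
f^\e(x,y,t)=y-t+a\,\chi^\e(x,y-t,\delta t).
\end{equation}
Then the following hold as $\e\to0$.
\begin{enumerate}
\item[(i)] $\chi^\e-\chi[B^\e]\to0$ locally uniformly in $\R^n\times[0,\infty)$, in probability.
\item[(ii)] For every $L$, in probability,
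\[
\sup\big\{|a^{-1}(t-y)-\chi[B^\e](x,0,\delta t)|:\ f^\e(x,y,t)=0,\ |x|\le L,\ \delta t\le L\big\}\to0 .
\]
For the G-equation, this holds for all uniformly continuous data with the same sign as $y$.
\item[(iii)] If the time average needed in \eqref{table}, if any, exists, then $(B^\e,\chi^\e)$ converges in distribution to $(B,\chi[B])$.
\end{enumerate}
\end{theorem}

For $u_n=u_\parallel(x,t)w(y)$, $\beta\ge2/3$ and $\alpha>2/3$, we recover \eqref{HS} or its viscous version. At $\alpha=2/3$ the forcing becomes $u_\parallel(x,\tau)\,dW(\tau)$. Under S with $\beta<2/3$, the fluctuations have size $\e^{1-\beta/2}$ and solve a linear stochastic heat equation. The condition $\beta>0$ cannot be dropped under S: if $\beta\le0$ and $f_0^\e=y$, comparison gives $|\chi^\e|\le\|u\|_\infty\tau$, which excludes a nontrivial Gaussian limit.

\subsection{Steep data and the Fisher-KPP equation}

Let $\beta>\beta_c$, so that $a=\delta=\e^{\beta_c}$. For $B\in\cX$ and $\gamma\in H^1([0,\tau];\R^n)$, put
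\[
\cA(\gamma)=\int_0^\tau\Big(\frac12|\dot\gamma|^2+\dot\gamma\cdot DB(\gamma,s)\Big)ds-B(\gamma(\tau),\tau).
\]
If $B$ is smooth, this equals $\int_0^\tau(\frac12|\dot\gamma|^2-B_s(\gamma,s))\,ds$. Among paths with $\gamma(\tau)=(x,0)$ and $\gamma_n(0)=0$, define
\[
\cG[B](x,\tau)=\min_{\gamma_n\equiv0}\cA(\gamma),\qquad
\cK[B](x,\tau)=\min_{\gamma_n\ge0}\cA(\gamma),\qquad
\cI[B](x,\tau)=\min\cA(\gamma).
\]
By Lemma \ref{lem:limit}, these are continuous in $(B,x,\tau)$ for $\tau>0$, and $\cG$ is the limit in Theorem \ref{thm:planar} for $r=1$. Write $\chi_{\rm pl}[B](x,\tau)=\chi[B](x,0,\tau)$ for the limit when $r=2$.

\begin{theorem}\label{thm:steep}
Assume S or T, and let $\beta>\beta_c$, $\theta\in(0,1/2)$ and $L>1$. With probability tending to one, the following hold for all $|x|\le L$, $L^{-1}\le\delta y\le L$ and $t\ge0$. The minima are evaluated at $B^\e$ and $(x,\delta y)$.
\begin{enumerate}
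\item[(i)] If $\beta<\infty$, the solution of \eqref{kpp} satisfies $\Theta\le\theta$ when $t\le y+a(\cK-\theta)$, and $\Theta\ge1-\theta$ when $t\ge y+a(\cK+\theta)$.
\item[(ii)] The solution $v$ of the eikonal equation with steep data and $c_0>0$ satisfies $v>0$ when $t\le y+a(\cI-\theta)$, and $v<0$ when $t\ge y+a(\cI+\theta)$. If $c_0=0$, the same holds with $\chi_{\rm pl}$ in place of $\cI$ in the first assertion.
\end{enumerate}
\end{theorem}

When $B^\e$ converges in distribution, these minima converge jointly, by continuity, to the corresponding minima for $B$. The limits compare as follows.

\begin{theorem}\label{thm:compare}
Let $\beta>\beta_c$ and let $B$ be the Gaussian field given by \eqref{table}. Then $\chi_{\rm pl}\le\cI\le\cK\le\cG$.
\begin{enumerate}
\item[(i)] If $\Sigma$ does not depend on $\eta,\eta'$, in particular if $\alpha>0$, the four functions are equal.
\item[(ii)] Otherwise we are in a resonant case, and $\eta\mapsto\Sigma((x,0),(x,\eta))$ is not constant for some $x$. For every such $x$ and every $\tau>0$,
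\[
\PP\big(\cK(x,\tau)<\cG(x,\tau)\big)=1\qquad\text{and}\qquad\PP\big(\cI(x,\tau)<\cK(x,\tau)\big)>0 .
\]
\end{enumerate}
\end{theorem}

Suppose that $u$ is stationary with finite range of dependence in space and time. In the resonant cases, $\Sigma$ then has compact support in $\eta'-\eta$, so (ii) applies unless $B\equiv0$. This gives Theorem \ref{rough2}.

\subsection{Discussion of the proofs and of their scope}

In \cite{HS}, the solution is compared with a traveling wave of the frozen flow, which is the origin of the condition $\alpha\ge1$. We never freeze the flow. We pass to the moving frame and remove the advection from the test functions by an approximate Lagrangian change of variables. This is a form of Evans' perturbed test function method \cite{Ev}. As in \cite{HS}, the limit is then taken with the half-relaxed limits of Barles and Perthame \cite{BP}. For \eqref{kpp}, the main point is a barrier in a thin tube around a nearly optimal path, placed so that the nonlinear term is negligible in it.

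We do not treat \eqref{kpp} or steep data when $\beta\le\beta_c$. There $a\le\nu$, and the logarithmic delay of the front \cite{Br}, present even when $u=0$, exceeds the fluctuations. Nor do we treat times much larger than $1/\delta$. Unlike \cite{HS}, we ask that the second derivatives in S be H\"older continuous, and we describe $f^\e$ only at bounded distance from the front.

Below, $e=(0,\dots,0,1)$, and $C$ denotes constants independent of $\e$.

\section{The convergence of planar fronts}\label{s3}

\subsection{Properties of the limit problem}

\begin{lemma}\label{lem:limit}
Let $B\in\cX$, and let $g$ and $w_0$ be bounded and Lipschitz on $\R^n$.
\begin{enumerate}
\item[(a)] Let $w^1$ be an upper semicontinuous subsolution of \eqref{weq} with $|w^1|\le C\jp z$. Let $w^2\ge-C\jp z$ be a lower semicontinuous supersolution, possibly taking the value $+\infty$. If $w^1\le w_0\le w^2$ at $\tau=0$, then $w^1\le w^2$ for $\tau<T$.
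\item[(b)] The map $B\mapsto\chi[B]$ is well defined and continuous from $\cX$ to $C(\R^n\times[0,T))$.
\item[(c)] If $(\lambda,\kappa)=(1,0)$ and $r=2$, the solution of \eqref{weq} is given by
\[
(w-B)(z,\tau)=\min_{\gamma(\tau)=z}\Big\{w_0(\gamma(0))+\cA(\gamma)+\int_0^\tau g(\gamma)\,ds\Big\}.
\]
For $r=1$, the same holds with $\gamma_n$ required to be constant. The minima $\cG$, $\cK$, $\cI$ are attained, and are continuous in $(B,x,\tau)$ for $\tau>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Taking the minimum with the supersolution $A(1+\tau)\jp z+A'\tau$, with $A$ and then $A'$ large, we may assume that $w^2$ is finite. We use convexity as in \cite{DL}. Let $\Phi=e^\tau(\jp z^{3/2}+A)$. Then $\Phi_\tau=\Phi$, while the other terms of \eqref{weq} evaluated at $-\Phi$ are bounded by $C\jp z$, with $C$ independent of $A$. So, for large $A$, $-\Phi$ is a smooth subsolution lying below $w^2$. As $Q$ is convex, $\theta w^1-(1-\theta)\Phi$ is a subsolution for $\theta\in(0,1)$. It lies below $w^2$ at $\tau=0$ and for large $|z|$. Since $DB$ is locally Lipschitz in $z$ and $\Delta B$ is continuous, the comparison principle on a bounded cylinder \cite[Theorem 8.2]{CIL} applies. Now let $\theta\to1$.

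(b) For $g=w_0=0$, the functions $\pm(A\tau\jp z+A'\tau)$ are super- and subsolutions, with $A,A'$ depending only on a bound for $\|B\|$. Perron's method and (a) give a unique solution. Continuity in $B$ follows from these barriers, the stability of viscosity solutions under half-relaxed limits, and (a).

(c) We have $|\dot\gamma\cdot DB|\le\frac14|\dot\gamma|^2+\|B\|^2\jp\gamma$ and $\jp\gamma\le\jp z+\sqrt T\|\dot\gamma\|_2$. Hence
\begin{equation}\label{coercive}
\cA(\gamma)\ge\tfrac18\|\dot\gamma\|_2^2-C\jp z .
\end{equation}
By weak lower semicontinuity, all the minima are attained, on paths that are bounded in $H^1$ locally uniformly in the parameters. Continuity follows by translating the paths and rescaling time. The value function has linear growth. It solves \eqref{weq} by dynamic programming, because $\frac12|\dot\gamma|^2+\dot\gamma\cdot DB$ is the Legendre transform of $\frac12|p-DB|^2$. For $r=1$, the same argument applies in the $x$ variables.
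\end{proof}

\subsection{The moving frame and the correctors}

Put $\kappa_\e=\nu/\delta\leq1$ and
\[
b(z,\tau)=\frac{\e}{a\delta}\,u\Big(x,\eta+\frac\tau\delta,\frac{\e^\alpha\tau}\delta\Big),\qquad
Q_\e(p)=\frac1{a\delta}\Big(\frac1r|e+ap|^r-\frac1r-ap_n\Big).
\]
Then $B^\e_\tau=b_n$, and \eqref{ansatz} turns \eqref{main} into
\begin{equation}\label{N}
\cN[\chi^\e]:=\chi^\e_\tau+b_n+a\,b\cdot D\chi^\e+Q_\e(D\chi^\e)-\tfrac{\kappa_\e}2\Delta\chi^\e=0 .
\end{equation}
By convexity and the inequality $\frac1r(s^r-1)\le\frac12(s^2-1)$ for $s\geq0$, we have $0\le Q_\e(p)\le\frac12|p|^2$. By Taylor's formula, $Q_\e\to Q$ locally uniformly.

Let $\Psi$ be a vector field with components in $\cX$ that is $C^1$ in $\tau$. Define
\[
Y=z-a\Psi,\qquad J=I-aD\Psi,\qquad \cE=b-\Psi_\tau-a(b\cdot D)\Psi .
\]
To a smooth $\phi$ we associate $\phi^\e(z,\tau)=\phi(Y(z,\tau),\tau)-\Psi_n(z,\tau)$. Since $Y_\tau+a(b\cdot D)Y=a\cE$, the chain rule gives
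\begin{equation}\label{key}
\begin{split}
\cN[\phi^\e]={}&\phi_\tau+\cE_n+a\cE\cdot D\phi+Q_\e(J^TD\phi-D\Psi_n)\\
&-\tfrac{\kappa_\e}2\big(\operatorname{tr}(J^TD^2\phi\,J)-a\Delta\Psi\cdot D\phi-\Delta\Psi_n\big),
\end{split}
\end{equation}
with the derivatives of $\phi$ evaluated at $(Y,\tau)$. The next result, proved in Section \ref{s6}, is the only probabilistic input to Theorems \ref{thm:planar} and \ref{thm:steep}.

\begin{proposition}\label{prop:noise}
Assume S or T. Along every sequence $\e\to0$, the fields $B^\e$ are tight in $\cX$. There are random $\Psi=\Psi^\e$ such that $\|\Psi\|$ is bounded in probability and
\begin{equation}\label{small}
\|\Psi_n-B^\e\|+\sup_{z,\tau}\jp z^{-1/2}\big(|\cE_n|+a|\cE|\big)\to0
\end{equation}
in probability. Under the hypothesis of Theorem \ref{thm:planar}(iii), $B^\e\to B$ in distribution in $\cX$.
\end{proposition}

Consider a sequence $\e\to0$ together with one realization for each $\e$. We call it \emph{admissible} if $\|\Psi\|$ is bounded, \eqref{small} holds, and $B^\e$ converges in $\cX$. We denote this deterministic limit by $B$ as well.

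\emph{A property that holds for all small $\e$ along every admissible sequence holds with probability tending to one.} Indeed, suppose that it fails with probability at least $\vs>0$ along some sequence. Proposition \ref{prop:noise} gives events of probability greater than $1-\vs$ on which $B^\e$ lies in a fixed compact set, $\|\Psi\|$ is bounded, and the convergence \eqref{small} is uniform. For each $\e$, choose a realization in this event for which the property fails. A subsequence is admissible, which is a contradiction.

In the rest of this section and in Section \ref{s4}, we fix an admissible sequence. Along it, $Y\to z$ and $J\to I$ locally uniformly.

\subsection{The barriers and the half-relaxed limits}

\begin{lemma}\label{lem:barrier}
For small $\e$, we have $|\chi^\e+\Psi_n|\le(6\vartheta_\e+C\tau)\jp z$ in $\R^n\times[0,T]$.
\end{lemma}

\begin{proof}
Let $K\ge1$ be a bound for $\|\Psi\|$. If $aK\le1/2$, then $\frac12\jp z\le\jp Y\le\frac32\jp z$. Take
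\[
\phi(Y,\tau)=\pm\big[(4\vartheta_\e+A\tau)\jp Y+A'\tau\big],\qquad M=1+AT .
\]
For small $\e$, depending on $A$, we have $|D\phi|,|D^2\phi|\le M$, $aM\le1$ and $|\cE_n|+aM|\cE|\le\jp z^{1/2}$. Consequently
\[
|J^TD\phi-D\Psi_n|\le2K\jp z^{1/2}+M,\qquad |J|^2M\le2M+2K^2\jp z .
\]
The terms of \eqref{key} other than $\phi_\tau$ are therefore bounded in total by $C_n(K^2\jp z+M^2)$, where $C_n$ depends only on $n$. Choose $A=2C_nK^2+2$ and $A'=C_nM^2$. Then $\pm\cN[\phi^\e]>0$.

At $\tau=0$ we have $\pm(\phi^\e-\chi^\e)>0$. For fixed $\e$, we have $|\chi^\e|\le\vartheta_\e\jp z+C_\e$, so $\pm(\phi^\e-\chi^\e)\to\infty$ as $|z|\to\infty$. A viscosity solution cannot touch a smooth strict supersolution from below, or a smooth strict subsolution from above. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
Let $w^*$ and $w_*$ be the upper and lower half-relaxed limits of $\chi^\e+\Psi_n$. By Lemma \ref{lem:barrier}, they are bounded in absolute value by $C\tau\jp z$.

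Suppose that $w^*-\phi$ has a strict local maximum at $(z_0,\tau_0)$, with $0<\tau_0<T$. Since $\phi(Y,\tau)\to\phi(z,\tau)$ locally uniformly, along a subsequence $\chi^\e-\phi^\e$ has local maxima at points tending to $(z_0,\tau_0)$. At these points $\cN[\phi^\e]\le0$. Passing to the limit in \eqref{key} gives
\[
\phi_\tau+Q(D\phi-DB)-\tfrac\kappa2\Delta(\phi-B)\le0\qquad\text{at }(z_0,\tau_0).
\]
Thus $w^*$ is a subsolution of \eqref{weq} with $g=0$. In the same way, $w_*$ is a supersolution. By Lemma \ref{lem:limit}, both $\chi^\e$ and $\chi[B^\e]$ converge locally uniformly to $\chi[B]$. This proves (i), and (iii) follows from Proposition \ref{prop:noise} and the continuous mapping theorem.

On the front, $\eta=-a\chi^\e(x,\eta,\delta t)$. Since $|\chi^\e|\le C\jp z$, this forces $|\eta|\le2Ca\jp x$, and (ii) follows from the locally uniform convergence. Finally, by the control formula, the solution of the G-equation at a given point is the minimum of the datum over a compact set that does not depend on the datum. Hence all data with the sign of $y$ produce the same front.
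\end{proof}

\section{Front asymptotics for steep data and the Fisher-KPP equation}\label{s4}

We prove both parts of Theorem \ref{thm:steep} together. Now $r=2$, $a=\delta$ and $Q_\e(p)=\frac12|p|^2$. In the Fisher-KPP case, set $v=-\nu\log\Theta\ge0$. Then
\begin{equation}\label{veq}
v_t+\e u\cdot Dv+\tfrac12|Dv|^2+\tfrac12(1-e^{-v/\nu})=\tfrac\nu2\Delta v .
\end{equation}
In both cases, define $\chi^\e$ by \eqref{ansatz} with $v$ in place of $f^\e$. We have $\cN[\chi^\e]=0$ in the eikonal case and $\cN[\chi^\e]=e^{-v/\nu}/(2a^2)$ in the Fisher-KPP case.

Take $T>L$. By compactness and the continuity in Lemma \ref{lem:limit}(c), it is enough to consider points $X_\e=(x_\e,y_\e)$ with $(x_\e,\delta y_\e)\to(x_0,\xi_0)$ and $0<\xi_0<T$. Let $\chi_0$ be $\cK[B](x_0,\xi_0)$ or $\cI[B](x_0,\xi_0)$, according to the case. As $\theta$ is arbitrary, we may use $\chi_0$ in place of the minima in the statement.

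\subsection{Before the arrival of the front}

By comparison, $v\ge f^\e$, where $f^\e$ solves the eikonal equation with nearly planar data. In the Fisher-KPP case we take $f_0^\e=y$ and compare $\Theta$ with $e^{-f^\e/\nu}$. So Lemma \ref{lem:barrier} gives $\chi^\e\ge-C\jp z$. Moreover, the lower half-relaxed limit $w_*$ of $\chi^\e+\Psi_n$ satisfies $w_*\ge-C\tau\jp z$. Since $\cN[\chi^\e]\ge0$, it is a supersolution of \eqref{weq} with $g=0$, as in Section \ref{s3}.

Assume that $c_0>0$ in the eikonal case. We claim that $w_*(z_0,0)=\infty$ if $\eta_0\ne0$. Given $j>0$, consider $\phi=j-A|Y-z_0|^2-A'\tau$ on the cylinder $|z-z_0|\le|\eta_0|/2$. For large $A$, the function $\phi^\e$ lies below $\chi^\e$ on the lateral boundary. For large $A'$, \eqref{key} gives $\cN[\phi^\e]<0$. Also, $\chi^\e(\cdot,0)\to\infty$ uniformly on the base. Thus $\phi^\e\le\chi^\e$ for small $\e$, so that $w_*(z_0,0)\ge j$, as claimed.

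In the Fisher-KPP case we also have $\chi^\e\ge-\eta/a$, so $w_*=\infty$ where $\eta<0$. Hence, for every $j$, the function $w_*$ is a supersolution of \eqref{weq} with
\[
w_0=j\min\{|\eta|,1\},\qquad g=j\min\{\eta_-,1\}\ \ \text{(Fisher-KPP)},\qquad g=0\ \ \text{(eikonal)}.
\]
Apply parts (a) and (c) of Lemma \ref{lem:limit}, and let $j\to\infty$. By \eqref{coercive}, the minimizers ending at $(x_0,0)$ are bounded in $H^1$, and their weak limits satisfy the constraints that define $\chi_0$. Therefore
\begin{equation}\label{lower}
(w_*-B)(x_0,0,\xi_0)\ge\chi_0 .
\end{equation}
If $c_0=0$, the inequality $v\ge f^\e$ gives \eqref{lower} with $\chi_{\rm pl}$ in place of $\chi_0$. The next paragraph then applies with the same replacement.

We claim that $v(X_\e,t)\ge a\theta/2$ for $0\le t\le y_\e+a(\chi_0-\theta)$ and small $\e$. Otherwise, along a subsequence, there are times $t$ for which $\eta=y_\e-t\ge-a(\chi_0-\theta)$ and $\eta+a\chi^\e<a\theta/2$. Since $\chi^\e\ge-C\jp z$, we get $\eta=O(a)$, and so $\delta t\to\xi_0$. Then \eqref{lower} yields $\eta+a\chi^\e\ge a(\theta-o(1))$, a contradiction. As $a/\nu\to\infty$, the first assertions of (i) and (ii) follow.

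\subsection{A barrier in a tube}

Let $h=\max\{\kappa_\e,a\}$. This is a positive power of $\e$, so $h\log(1/a)\to0$. On the unit ball, let $\Lambda(\zeta)=-k\log(1-|\zeta|^2)$. For $|\zeta|\ge1/2$ we have $|D^2\Lambda|\le6|D\Lambda|^2/k$ in operator norm. We can therefore fix $k=k(n)$ such that
\begin{equation}\label{Lambda}
n|D^2\Lambda|\le\tfrac1{16}|D\Lambda|^2+C .
\end{equation}

\begin{lemma}\label{lem:tube}
Let $\vs>0$. For small $\e$, there is a time $t_\e\le y_\e+a(\chi_0+(3+4T)\vs)$ such that $v(\cdot,t_\e)\le6\vs a$ on the ball of radius $\vs a$ about $X_\e$.
\end{lemma}

\begin{proof}
{\em Step 1: the tube.} Choose a smooth path $\gamma$ on $[0,\xi_0]$ that satisfies the constraints defining $\chi_0$ and has $\cA(\gamma)\le\chi_0+\vs$. Extend it smoothly to $[0,T]$, and put $\mathcal L=\frac12|\dot\gamma|^2+\dot\gamma\cdot DB(\gamma,\tau)$. Choose smooth functions $p(\tau)\in\R^n$ and $c(\tau)\in\R$ such that
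\[
d:=p-\dot\gamma-DB(\gamma,\tau)\ \text{ satisfies }\ |d|^2\le\vs,\qquad c(0)=2\vs,\qquad3\vs\le\dot c-\mathcal L\le4\vs .
\]
Set
\[
t_\e=y_\e+a\big(c(\xi_0)-B(x_0,0,\xi_0)-4\vs\big),\qquad\tau_\e=\delta t_\e,\qquad z_\e=(x_\e,y_\e-t_\e).
\]
Then $t_\e$ satisfies the stated bound, and $\tau_\e\to\xi_0$. Let $\gamma^\e$ be $\gamma(\cdot\,\xi_0/\tau_\e)$, translated in $x$ so that $\gamma^\e(\tau_\e)=(Y_\perp(z_\e,\tau_\e),0)$. On $[0,\tau_\e]$, it differs from $\gamma$ by $o(1)$ in $C^1$. Define
\[
\rho(\tau)=\sqrt{h(\tau+a^4)},\qquad Z=\gamma^\e+(\rho+a\vs-ac)e,\qquad\zeta=(Y-Z)/\rho .
\]
The tube is the set of $(z,\tau)$ with $0\le\tau\le\tau_\e$ and $|\zeta|<1$. In it, $z-\gamma(\tau)\to0$ uniformly. For a large constant $M$, let
\[
\phi(Y,\tau)=c+p\cdot(Y-Z)+h\Lambda(\zeta)+Mh\log(1+\tau/a^4),\qquad\bar v=\eta+a\phi^\e=Y_n+a\phi .
\]
The function $\bar v$ tends to $+\infty$ at the lateral boundary of the tube. Since $Y_n>Z_n-\rho$ and $\rho\to0$,
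\begin{equation}\label{positive}
\bar v\ge\gamma^\e_n+a\vs/2 .
\end{equation}

{\em Step 2: $\cN[\phi^\e]\ge\vs$ in the tube.} Put $q=(h/\rho)D\Lambda(\zeta)$ and $m=h/(\tau+a^4)$. Then $D\phi=p+q$, $|q|^2=m|D\Lambda|^2$ and $\dot\rho=\sqrt m/2$. Since $\dot Z=\dot\gamma+\dot\rho e+o(1)$,
\[
\phi_\tau\ge\dot c-\dot\gamma\cdot(p+q)-\dot\rho|p|-2\dot\rho|q|+Mm-o(1)(1+|q|).
\]
The term with $Q_\e$ in \eqref{key} equals $\frac12|\dot\gamma+d+q|^2+o(1)(1+|q|^2)$, and
\[
\tfrac12|\dot\gamma+d+q|^2-\dot\gamma\cdot(p+q)=\tfrac12|d+q|^2-\mathcal L\ge\tfrac14|q|^2-\tfrac\vs2-\mathcal L .
\]
By \eqref{Lambda} and $\kappa_\e\le h$, the trace term is at most $\frac1{16}|q|^2+Cm$ in absolute value. The remaining terms of \eqref{key} are $o(1)(1+|q|)$. Finally,
\[
\dot\rho|p|+2\dot\rho|q|\le\tfrac\vs2+\tfrac1{16}|q|^2+C_\vs m .
\]
Adding these estimates, we find
\[
\cN[\phi^\e]\ge2\vs-o(1)+(\tfrac18-o(1))|q|^2+(M-C-C_\vs)m\ge\vs,
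\]
provided $M\ge C+C_\vs$ and $\e$ is small.

{\em Step 3: comparison.} At $\tau=0$, the tube lies in $\{\eta\le2\rho(0)-a\vs\}\subset\{\eta<0\}$. There $v\le0<\bar v$, by \eqref{positive} and $\gamma^\e_n(0)=0$. At a first point of contact between $v$ and $\bar v$, we would have $\cN[\phi^\e]\le0$ in the eikonal case. In the Fisher-KPP case, $\gamma^\e_n\ge0$ and \eqref{positive} would give
\[
\cN[\phi^\e]\le\frac{e^{-\bar v/\nu}}{2a^2}\le\frac{e^{-\vs/(2\kappa_\e)}}{2a^2}\to0 .
\]
Both contradict Step 2. Hence $v\le\bar v$ in the tube.

{\em Step 4: the end of the tube.} At time $\tau_\e$ we have $Y_n(z_\e)=a(4\vs-c(\xi_0))+o(a)$. Therefore
\[
Y(z_\e)=Z-\rho e+(3\vs+o(1))a\,e .
\]
Let $|z-z_\e|\le\vs a$. Then $|Y(z)-Y(z_\e)|\le(1+o(1))\vs a$. Since $a\ll\rho(\tau_\e)\le1$, it follows that $1-|\zeta|\ge\vs a/\rho\ge\vs a$. Thus $h\Lambda(\zeta)\to0$ and $\phi=c(\xi_0)+o(1)$. We conclude that $\bar v=Y_n+a\phi\le(5\vs+o(1))a$.
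\end{proof}

\subsection{After the arrival of the front}

Let $s_\infty=-\nu\log(1-\theta)$ in the Fisher-KPP case and $s_\infty=-\vs a$ in the eikonal case. In the original coordinates, for $|X-X_\e|<\vs a$ and $t\ge t_\e$, put
\[
\hat v(X,t)=\max\big\{7\vs a-\tfrac\theta4(t-t_\e),\,s_\infty\big\}+ah\,\Lambda\Big(\frac{X-X_\e}{\vs a}\Big).
\]
By \eqref{Lambda} and $\nu\le ah$,
\[
\tfrac\nu2|\Delta\hat v|\le\tfrac14|D\hat v|^2+Ch^2/\vs^2,\qquad|\e u\cdot D\hat v|\le\tfrac14|D\hat v|^2+C\e^2 .
\]
The reaction term is $\frac12$ in the eikonal equation. In \eqref{veq} it is at least $\theta/2$, because $\hat v\ge s_\infty$. So, for small $\e$, $\hat v$ is a strict supersolution on each of the two time intervals on which it is smooth. It blows up at the boundary of the ball, and it lies above $v$ at time $t_\e$ by Lemma \ref{lem:tube}. Hence
\[
v(X_\e,t)\le s_\infty\qquad\text{for all }t\ge t_\e+32\vs a/\theta .
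\]
Choosing $\vs$ so that $(3+4T+32/\theta)\vs\le\theta$ completes the proof of Theorem \ref{thm:steep}.\qed

\section{The comparison of the models}\label{s5}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
The inequalities hold because the classes of paths are nested. If $B$ does not depend on $\eta$, replacing $\gamma_n$ by $0$ does not increase $\cA$. This proves (i).

In the resonant cases, $B$ is stationary in $\eta$ and is a Brownian motion in $\tau$. If $B_\eta(x,0,1)$ has zero variance, stationarity gives $B_\eta(x,\cdot,\cdot)\equiv0$. So the condition on $x$ in (ii) means that this variance is positive, and the condition holds for some $x$ unless we are in case (i). Fix such an $x$ and $\tau\in(0,T)$.

Suppose that $\cK(x,\tau)=\cG(x,\tau)$ for some realization, and let $\gamma$ be a minimizer for $\cG$. It is then a minimizer for $\cK$. Varying it in the direction $\psi e$, with $0\le\psi\in C_c^\infty(0,\tau)$, we obtain $\int_0^\tau\dot\psi F\,ds\ge0$, where
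\[
F(s)=B_\eta(\gamma(s),s)-\int_0^s\dot\gamma\cdot DB_\eta(\gamma,s')\,ds' .
\]
Thus $F$ is nonincreasing. Since $D^2B$ is locally bounded and $\gamma(\tau)=(x,0)$, it follows that, for $s<\tau$,
\[
B_\eta(x,0,\tau)-B_\eta(x,0,s)\le C\int_s^\tau|\dot\gamma|\,ds'\le C\|\dot\gamma\|_2\sqrt{\tau-s}.
\]
By the law of the iterated logarithm at the fixed time $\tau$, the nondegenerate Brownian motion $B_\eta(x,0,\cdot)$ almost surely satisfies no such bound. Hence $\cK<\cG$ almost surely.

Next, let $U(z)=\E[B(z,1)B_\eta(x,0,1)]$. Then $U_\eta(x,0)>0$, and $DU$ is bounded by the moment bounds of Section \ref{s6}. For $\vs>0$, the function
\[
B_0(z,s)=-\vs\,\E[B(z,s)B_\eta(x,0,T)]=-\vs s\,U(z)
\]
belongs to the Cameron-Martin space of $B$, and therefore to the support of its law \cite[Theorem 3.6.1]{Bo}. The action of $B_0$ is $\int_0^\tau(\frac12|\dot\gamma|^2+\vs U(\gamma))\,ds$. Comparison with the constant path shows that every minimizer for $\cI[B_0](x,\tau)$ has $\|\dot\gamma\|_2\le C\vs$. For small $\vs$, it therefore satisfies $\ddot\gamma_n=\vs U_\eta(\gamma)>0$, and so $\gamma_n<0$ on $(0,\tau)$. As $\cK$ is attained, $\cI[B_0]<\cK[B_0]$ at $(x,\tau)$. By continuity, this inequality persists in a neighborhood of $B_0$, which has positive probability.
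\end{proof}

\section{Estimates on the noise and the correctors}\label{s6}

We prove Proposition \ref{prop:noise}. Let $\cF_I$ refer to the mixing variable, which is $y$ under S and $t$ under T. Fix $d\ge0$ and $s_0\in\R$. A measurable process $g(s)$ is called \emph{local} if it is centered, $|g|\le1$, and $g(s)$ is $\cF_{[s_0+s-d,s_0+s+d]}$-measurable. With $\mathcal G_s=\cF_{(-\infty,s_0+s+d]}$, the mixing condition gives
\begin{equation}\label{mix}
|\E[g(s+h)\mid\mathcal G_s]|\le2\tilde\varphi(h),
\end{equation}
where $\tilde\varphi(h)=1$ for $h\le2d$ and $\tilde\varphi(h)=\varphi(h-2d)$ for $h>2d$. In particular, $|\E[g(s)g(s')]|\le2\tilde\varphi(|s-s'|)$.

\subsection{Moment bounds}

\begin{lemma}\label{lem:moments}
For local $g,g'$, $p\ge2$ and $S>0$, with $C=C(p,d,\varphi)$,
\[
\Big\|\int_0^Sg\,ds\Big\|_{L^p}\le C\sqrt S,\qquad
\Big\|\int_0^Sg(s)\int_0^sg'(s')\,ds'\,ds\Big\|_{L^p}\le CS .
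\]
\end{lemma}

\begin{proof}
We may assume that $S$ is a positive integer, and we use Gordin's martingale decomposition \cite{Go}. Put $g_j=\int_{j-1}^jg$ and $\theta_j=\sum_{i>j}\E[g_i\mid\mathcal G_j]$. By \eqref{mix}, $|\theta_j|\le C$. The variables $m_j=g_j+\theta_j-\theta_{j-1}$ are bounded martingale differences, so Burkholder's inequality gives the first bound. Let $A_j=\int_0^jg'$. Summation by parts shows that the double integral equals $\sum_{j\le S}A_{j-1}m_j+O(S)$. By Burkholder's inequality and the first bound, the $L^p$ norm of the sum is at most $C(\sum_{j\le S}\|A_{j-1}\|_{L^p}^2)^{1/2}\le CS$.
\end{proof}

We call a family of continuous random fields $F^\e$ on $\R^n\times[0,T]$ \emph{regular} if there is $\mu>0$ such that, for every $p$ and all $|z-z'|\le1$,
\[
\|F^\e(z,\tau)\|_{L^p}\le C_p,\qquad\|F^\e(z,\tau)-F^\e(z',\tau')\|_{L^p}\le C_p\big(|z-z'|^\mu+|\tau-\tau'|^{1/2}\big).
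\]
By Kolmogorov's criterion, some H\"older norm of $F^\e$ on $(k+[0,1]^n)\times[0,T]$ then has moments of all orders, uniformly in $k\in\mathbb Z^n$ and $\e$. Take $p>4n$ and sum over $k$. We find that the supremum of $\jp k^{-1/4}$ times these norms is bounded in $L^p$. By the Arzel\`a-Ascoli theorem, a regular family is therefore tight for the norm $\sup\jp z^{-1/2}|\cdot|$.

\subsection{The correctors}

{\em Assumption S.} Put $I[g](z,\tau)=\delta^{1/2}\int_0^{\tau/\delta}g(x,\eta+s,\e^\alpha s)\,ds$, so that $B^\e=I[u_n]$. If $\alpha<0$, the derivatives of $B^\e$ of order at most two are of the form $I[g]$, with $g$ a derivative of $u_n$. They are regular by Lemma \ref{lem:moments}, applied to $g$ and to its H\"older quotients.

If $\alpha\ge0$, we write instead
\[
I[g]=\delta^{1/2}\int_\eta^{\eta+\tau/\delta}g(x,s,\e^\alpha(s-\eta))\,ds .
\]
Changing $\eta$ to $\eta'$ produces boundary terms of size $\delta^{1/2}|\eta-\eta'|$ and shifts the time argument by at most $|\eta-\eta'|$. So Lemma \ref{lem:moments} shows that $I[g]$ is regular whenever $g$ is an $(x,t)$-derivative of $u_n$ of order at most two. Moreover,
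\[
\partial_\eta I[g]=\delta^{1/2}\big(g(x,\eta+\tau/\delta,\e^\alpha\tau/\delta)-g(x,\eta,0)\big)-\e^\alpha I[g_t].
\]
Using this twice, we see that each derivative of $B^\e$ of order at most two is the sum of a regular field and a term that is uniformly $O(\delta^{1/2})$.

In both cases, $B^\e$ is tight along every sequence $\e\to0$. Take $\Psi=B^\e e$. Then $\cE_\perp=b_\perp$ and $\cE_n=-a\,b\cdot DB^\e$. Since $a|b|\le C\e/\delta\le C\e^{1/3}$, \eqref{small} follows.

\medskip
{\em Assumption T.} Here $ab$ need not be small, and a second corrector is needed. Put $N=(\ell\delta)^{-1}$, so that $N\to\infty$ and $b=N^{1/2}u(x,\eta+\ell N\tau,N\tau)$. Define
\[
\Psi^1=\int_0^\tau b\,ds,\qquad\Psi^2=\int_0^\tau(b\cdot D)\Psi^1\,ds,\qquad\Psi=\Psi^1-a\Psi^2 .
\]
Then $\Psi^1_n=B^\e$. By Lemma \ref{lem:moments}, the spatial derivatives of $\Psi^1$ and $\Psi^2$ of order at most three are bounded in every $L^p$. The increments of these derivatives over $[\tau,\tau']$ are $O(|\tau'-\tau|^{1/2})$ in every $L^p$. For $\Psi^2$, this is seen by writing $D\Psi^1(s)=D\Psi^1(\tau)+(D\Psi^1(s)-D\Psi^1(\tau))$ and using H\"older's inequality and both bounds of the lemma. The derivatives of order at most two are thus regular, and $\Psi^1,\Psi^2$ are tight. Finally,
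\[
\cE=a^2(b\cdot D)\Psi^2,\qquad a^2|b|\le Ca^2N^{1/2}=C\e^2\ell^{1/2}\delta^{-3/2}\le C\e
\]
by \eqref{scales}. This proves \eqref{small} for every $\alpha<0$.

\subsection{The Gaussian limit}

It remains to identify the finite-dimensional distributions. Let $N=(\ell\delta)^{-1}$ under either assumption. Up to a constant factor, a linear combination of values of $B^\e$ has the form $N^{-1/2}\int_0^{NT}g_\e\,ds$ with $g_\e$ local. We use Bernstein's blocks. Split $[0,NT]$ into $k=\lfloor N^{1/4}\rfloor$ equal blocks, separated by gaps of length $N^{1/2}$.

By \eqref{mix}, the gaps contribute a variance $O(kN^{-1/2})$, and the covariances between different blocks sum to $O(\int_{\sqrt N}^\infty\tilde\varphi)$. The characteristic function of the sum over the blocks differs from that of independent copies of the blocks by $O(k\tilde\varphi(\sqrt N))$. This tends to zero because $\varphi(h)\le C/h$. By Lemma \ref{lem:moments}, the fourth moments of the blocks sum to $O(1/k)$. So, by Lyapunov's theorem, it is enough to show that the covariances of $B^\e$ converge.

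Under S,
\[
\E[B^\e(z,\tau)B^\e(z',\tau')]=\int_\R\int_0^\tau\mathbf 1_{\{0\le s+\delta h\le\tau'\}}\,R\Big(\eta'-\eta+h;\frac{\e^\alpha s}\delta,\frac{\e^\alpha s}\delta+\e^\alpha h\Big)\,ds\,dh .
\]
Here $|R(y;t,t')|\le C\varphi(|y|)$, $R$ is Lipschitz, and $\delta=\e^{\alpha_c}$. For $\alpha\ge0$, dominated convergence in $h$ gives the first four lines of \eqref{table}.

For $\alpha<0$, let $g_\e(x,y,t)=\int_0^1u_n(x,y,t+\e^{\alpha/2}s')\,ds'$. In the integral defining $I[u_n]$, a shift of the time argument by $\e^{\alpha/2}s'$ is equivalent to a shift of $\eta$ and of the endpoints by $\e^{-\alpha/2}s'$. By Lemma \ref{lem:moments}, it follows that $I[g_\e]-I[u_n]\to0$ in $L^2$ at each point. The covariance of $g_\e$ is bounded by $C\varphi(|y|)$ and tends to $R_\infty(y)$ uniformly in $t,t'$. The last display, applied to $g_\e$, gives the fifth line of \eqref{table}.

Under T, the covariance is
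\[
\int_\R\int_0^\tau\mathbf 1_{\{0\le s+h/N\le\tau'\}}\,\bar R(\eta'-\eta+\ell h,h)\,ds\,dh,\qquad\text{with }|\bar R(y,h)|\le C\varphi(|h|).
\]
Since $\ell\to0$, dominated convergence gives the last line of \eqref{table}. This completes the proof of Proposition \ref{prop:noise}.\qed

\end{document}
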